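\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\G{{\sf G}}
\def\E{\mathcal E}
\def\L{\mathcal L}
\def\ep{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\saw}{saw}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{The Kolmogorov Property for Discontinuous\\ Symplectic Map Lattices at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using a virial inequality and an infinite-dimensional form of the Hopf argument, we prove that infinite lattices of kicked rotors with discontinuous forces are Kolmogorov systems for the Lebesgue measure. The dimension is arbitrary, the coupling need not be small, and translation invariance is not assumed. Nonlinear forces are treated under a uniform convexity condition. For sawtooth forces, conservation laws and linearly stable modes are also allowed, and in the translation invariant case there is a sharp alternative: the space-time shifts have completely positive entropy if one wave number is exponentially unstable, and zero entropy otherwise.
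\end{abstract}

\section{Introduction}\label{intro}

Let $\T:=\R/\Z$ and let a rotor with angle $q(x)\in\T$ be attached to every site $x\in\Z^d$, $d\ge1$. The rotors turn freely, and at integer times each of them receives a kick that depends on the nearby angles. The configurations $q_t\in\T^{\Z^d}$ then obey
\begin{equation}\label{newton}
q_{t+1}-2q_t+q_{t-1}=f(q_t)\pmod 1 .
\end{equation}
The map $T:(q_0,q_1)\mapsto(q_1,q_2)$ is a bijection of $X:=\T^{\Z^d}\times\T^{\Z^d}$, and by Fubini's Theorem it preserves the product Lebesgue measure $\mu$. For gradient forces this is an infinite lattice of coupled symplectic twist maps. The problem we consider is whether $T$ is ergodic and mixing when $f$ is discontinuous and the coupling is not small.

\smallskip
Our first result concerns the nearest neighbour sawtooth lattice
\begin{equation}\label{sawtooth}
f(q)(x)=K\saw\big(q(x)\big)+J\sum_{y\sim x}\saw\big(q(x)-q(y)\big),
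\end{equation}
where $\saw(s):=s-1/2$ for $0<s<1$, $\saw(0):=0$, and $K,J$ are arbitrary real numbers. By Corollary \ref{alternative}, the group of space-time shifts has completely positive entropy if and only if
\begin{equation}\label{region}
K\notin[-4,0]\quad\text{or}\quad K+4dJ\notin[-4,0],
\end{equation}
and in that case $T$ is a Kolmogorov automorphism. This covers the whole parameter plane outside one parallelogram. It includes the momentum conserving lattices $K=0$, $J>0$, and also lattices in which all but an arbitrarily small fraction of the Fourier modes are linearly stable.

\smallskip
The second result, Theorem \ref{pinned}, is about nonlinear forces. It says that $T$ is a Kolmogorov automorphism for piecewise $C^{1+\gamma}$ on-site and pair forces of finite range, provided that the Hessian of the interaction is uniformly positive. For instance, this holds if the on-site forces have slope at least $\kappa>0$ and the pair forces, however strong, are non-decreasing between their jumps. The forces may vary from site to site.

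\smallskip
The property established in both cases is the following one.

\begin{Definition}\label{cpe}
A probability preserving action of $\,\G\cong\Z^n$ has {\rm completely positive entropy} if every finite partition with zero entropy under $\G$ is trivial modulo null sets.
\end{Definition}

For $n=1$ this is equivalent to the Kolmogorov property \cite{RS}. For every $n$ it implies mixing of all orders and countable Lebesgue spectrum \cite{Co,Ka}.

\smallskip
Periodically driven lattices with a compact local phase space are generally expected to be ergodic in infinite volume, see \cite{Za}. The rigorous theory started with Bunimovich and Sinai \cite{BS} and is mostly perturbative. It covers weakly coupled smooth expanding or hyperbolic maps \cite{PS,BK,JP} and weakly coupled piecewise expanding maps \cite{KL1,KL2}. In \cite{KL2}, Keller and Liverani point to hyperbolic maps with discontinuities as the way towards more realistic models. The strongly coupled examples known to us rely on a special structure. If $K$ and $J$ are integers, \eqref{sawtooth} is, up to an additive constant, the spatiotemporal cat \cite{GO,GH}. This is a group automorphism, for which completely positive entropy is characterized by the theorem of Lind, Schmidt and Ward \cite{LSW}. At the self-dual coupling in $d=1$, correlations can be computed exactly \cite{FG}. A single hyperbolic sawtooth map \cite{PV} is known to be ergodic \cite{Va,Ch}, and finite hyperbolic lattices are within the scope of the local ergodic theorems \cite{SC,LW}, which are finite-dimensional. We know of no earlier proof of ergodicity for an infinite lattice of invertible discontinuous maps that works at arbitrary coupling.

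\smallskip
Our conclusions are qualitative. Unlike the perturbative theory, they give neither a rate of mixing nor the uniqueness of the physical measure. Energy conserving flows, such as the infinite hard ball gas, are not covered.

\smallskip
Section \ref{virial} introduces the lattices and proves a virial inequality for the linearized equation. It implies that an orbit which passes close to one discontinuity is unlikely to pass close to any other one in the whole of space-time.

\smallskip
Section \ref{criterion} deduces completely positive entropy from a shadowing property. The comparison of past and future goes back to Hopf \cite{Ho}, and the idea of discarding doubly singular orbits by an $o(\ep)$ estimate comes from \cite{SC,LW}. The coverings by small boxes used there are not available in infinite dimension. We show instead that a set of zero entropy is invariant under sufficiently many translations of $X$.

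\smallskip
The shadowing property is verified for nonlinear forces in Section \ref{nonlinear}, where the main point is absolute continuity. The last section treats sawtooth forces and proves that \eqref{region} is sharp.

\section{Virial estimates for kicked lattices}\label{virial}

We write $|\cdot|$ for the maximum norm on $\Z^d$ or $\Z^{d+1}$, and $\|\cdot\|$ for the $\ell^2$ norm. A real vector with finite support is called {\it local}. Fix a range $r\ge1$. A {\it bond} is a vector $b=\delta_x$, or a vector $b=\delta_x-\delta_y$ with $|x-y|\le r$ and $x$ preceding $y$ lexicographically. In both cases we set $x_b:=x$. The pairing $\<b,q\>\in\T$ makes sense for $q\in\T^{\Z^d}$.

\smallskip
Every bond carries a function $\phi_b:\T\to\R$, possibly zero, and a non-empty finite set $\Sigma_b\subset\T$. We assume throughout that there are constants $N$ and $\gamma\in(0,1]$ such that $\#\Sigma_b\le N$ and, on each arc of $\T\setminus\Sigma_b$, the function $\phi_b$ is $C^1$ with
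\[
|\phi_b'|\le N,\qquad|\phi_b'(s)-\phi_b'(s')|\le N|s-s'|^\gamma .
\]
Put $a_b:=\inf\phi_b'$, and define $\phi_b':=a_b$ on $\Sigma_b$. The force, its derivative and the lower bound of the latter are
\begin{equation}\label{force}
f(q):=\sum_b\phi_b(\<b,q\>)\,b,\quad A(q):=\sum_b\phi_b'(\<b,q\>)\,b\otimes b,\quad A:=\sum_b a_b\,b\otimes b .
\end{equation}
The operators $A(q)\ge A$ are self-adjoint in $\ell^2(\Z^d)$, uniformly bounded and of range $r$. We speak of a {\it sawtooth lattice} if $\phi_b'\equiv a_b$ for all $b$, so that $A(q)=A$. The lattice is {\it homogeneous} if $\phi_b$ does not change when $b$ is translated.

\smallskip
The {\it orbit} of $\omega\in X$ is the solution $q(x,t)=q_t(x)$ of \eqref{newton} with $T^s\omega=(q_s,q_{s+1})$. A {\it Jacobi field} along $\omega$ is a real solution of
\begin{equation}\label{jacobi}
\eta_{t+1}+\eta_{t-1}=\big(2+A(q_t)\big)\eta_t .
\end{equation}
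A {\it wall} is a pair $w=(b,t)$, located at $z_w:=(x_b,t)\in\Z^{d+1}$. The distance from a space-time configuration $q$ to this wall is
\[
d_w(q):=\dist\big(\<b,q_t\>,\Sigma_b\big),
\]
and $d_w(\omega)$ refers to the orbit of $\omega$. Since $\<b,q_t\>$ is uniformly distributed,
\begin{equation}\label{onewall}
\mu\{d_w\le\ep\}\le2N\ep .
\end{equation}
We fix the summable weight $g(z):=(1+|z|)^{-d-2}$ on $\Z^{d+1}$. It changes by a bounded factor under any fixed translation.

\begin{Definition}\label{filter}
A {\rm filter} is a self-adjoint operator $P$ of one of the following two types:
\begin{itemize}
\item $P={\sf Id}$, the lattice being such that $A\ge0$;
\item $P=\chi(A)$ for a sawtooth lattice, where $\chi$ is real, continuous and zero on $[-4,0]$.
\end{itemize}
We also require that $|P(x,y)|\le Cg(x-y,0)$, and that $Pk\ne0$ for every non-zero local vector $k$ with integer entries.
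\end{Definition}

In both cases $P$ commutes with every $A(q)$, and the Spectral Theorem gives
\begin{equation}\label{positive}
\big\|\big(2+A(q)\big)P\eta\big\|\ge2\|P\eta\|,\qquad\eta\in\ell^2(\Z^d).
\end{equation}
In this section and the next one we assume that a filter is given.

\smallskip
To compute $q_t(x)$ from $T^s\omega$ one evaluates $\phi_b(\<b,q_\tau\>)$ for finitely many walls $(b,\tau)$, which we call the walls {\it used} in the computation. They satisfy $s<\tau<t$ or $t<\tau\le s$, and $|x_b-x|$ is bounded in terms of $|t-s|$. If $d_w(\omega)>0$ for all of them, then $q_t(x)$ is a $C^1$ function of finitely many coordinates near $T^s\omega$. Here is a quantitative version.

\begin{Lemma}\label{stability}
For every $n$ there is a constant $C_n$ with the following property. Let $|s|,|t|\le n$ and
\[
T^s\omega'=T^s\omega+(\eta_s,\eta_{s+1}),\qquad|\eta_s(y)|,\,|\eta_{s+1}(y)|\le\delta g(y,0)\quad\forall\,y .
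\]
Suppose that $d_w(\omega)>C_n\delta g(z_w)$ for all the walls used to compute $q_t(x)$ from $T^s\omega$. Then the orbit $q'$ of $\omega'$ satisfies
\[
\dist\big(q_t'(x),q_t(x)\big)\le C_n\delta g(x,t),\qquad q'_t(x)=q_t(x)+\eta_t(x)+O_n(\delta^{1+\gamma}),
\]
where $\eta$ is the Jacobi field along $\omega$ with the given data. For a sawtooth lattice the error term vanishes.
\end{Lemma}

\begin{proof}
Proceed one time step at a time. As long as $\<b,q_\tau\>$ and $\<b,q'_\tau\>$ are closer than $d_{(b,\tau)}(\omega)$, they are joined inside one arc of $\T\setminus\Sigma_b$. On this arc $\phi_b$ is $N$-Lipschitz, and it agrees with its linearization up to order $1+\gamma$ (exactly, in the sawtooth case). So each step multiplies the bound $\delta g$ by a constant, and it suffices to take $C_n$ large compared with the product of these constants.
\end{proof}

The next lemma is a discrete form of the virial inequality, which expresses the monotonicity of the generator of dilations $\<\eta,\dot\eta\>$. It plays the part of the monotone quadratic forms in \cite{LW}.

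\begin{Lemma}\label{growth}
Let $(b,t)$ be a wall, let $s<t$, and let $\xi$ be the Jacobi field along $\omega$ with $\xi_t=0$ and $\xi_{t-1}=b$. Then every Jacobi field $\eta$ along $\omega$ satisfies
\begin{equation}\label{wronski}
\<b,\eta_t\>=\<\xi_s,\eta_{s+1}\>-\<\xi_{s+1},\eta_s\>,
\end{equation}
and one has
\begin{equation}\label{linear}
\|P\xi_s\|\ge(t-s)\|Pb\|>0 .
\end{equation}
\end{Lemma}

\begin{proof}
Each $\xi_\tau$ is supported in a finite set independent of $\omega$. Since $A(q_\tau)$ is symmetric, the quantity $\<\xi_\tau,\eta_{\tau+1}\>-\<\xi_{\tau+1},\eta_\tau\>$ does not depend on $\tau$, which gives \eqref{wronski}. The sequence $P\xi$ also solves \eqref{jacobi}, so \eqref{positive} yields
\[
\|P\xi_{\tau+1}\|+\|P\xi_{\tau-1}\|\ge2\|P\xi_\tau\| .
\]
Thus $\tau\mapsto\|P\xi_\tau\|$ is convex. It equals $0$ at $t$ and $\|Pb\|$ at $t-1$, and \eqref{linear} follows.
\end{proof}

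\begin{Theorem}\label{double}
For a wall $w$ and $\ep>0$ set
\[
E_w(\ep):=\big\{\omega\in X\ \big|\ d_w(\omega)\le\ep\ \text{ and }\ d_{w'}(\omega)\le\ep g(z_{w'})\ \text{ for some }w'\ne w\big\}.
\]
Then $\mu\big(E_w(\ep)\big)=o(\ep)$ as $\ep\to0$.
\end{Theorem}

\begin{proof}
1. By \eqref{onewall}, the wall $w'$ contributes at most $2N\ep g(z_{w'})$. By dominated convergence it is enough to prove, for any two distinct walls, that
\begin{equation}\label{twowalls}
\mu\{d_w\le\ep,\ d_{w'}\le\ep\}=o(\ep).
\end{equation}
Distinct bonds $b,b'$ are linearly independent, so the pair $(\<b,q_t\>,\<b',q_t\>)$ is uniform on $\T^2$. This settles the case of equal times. By symmetry we may now suppose that $w$ has time $s$ and that $w'$ has a later time.

\smallskip
2. For $p\in\T^{\Z^d}$, let $\mu_p$ be the law of the orbit for which $q_s=p$ and $q_{s+1}$ is Lebesgue distributed. We claim that, for every $p$, a $\mu_p$-typical orbit is at positive distance from each wall $(b,t)$ with $t>s$. Suppose that this is known for the times strictly between $s$ and $t$. Then $\<b,q_t\>$ is a $C^1$ function of finitely many coordinates of $q_{s+1}$, on an open set of full measure. By \eqref{wronski} its gradient is $\xi_s$, and by \eqref{linear} this is not zero. Hence the preimage of $\Sigma_b$ is a null set, and the claim follows by induction.

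\smallskip
3. We deduce that $\sup_p\mu_p\{d_{w'}\le\ep\}\to0$. Indeed, by compactness it suffices to consider sequences $p_n\to p$ and $\ep_n\to0$. For almost every $q_{s+1}$, step 2 shows that $d_{w'}$ is continuous and positive at the data $(p,q_{s+1})$. So $\mu_{p_n}\{d_{w'}\le\ep_n\}\to0$ by dominated convergence. Since $d_w$ depends only on $q_s$, conditioning on $q_s$ and using \eqref{onewall} gives \eqref{twowalls}.
\end{proof}

\section{Completely positive entropy under shadowing}\label{criterion}

A {\it kick} is a pair $v=(v_0,v_1)$ of local vectors. It acts on $\omega=(q_0,q_1)$ by the measure preserving translation
\[
\omega\oplus v:=(q_0+Pv_0,\ q_1+Pv_1).
\]
We attach to it the summable function
\begin{equation}\label{rho}
\rho_v(z):=\sum_y\big(|v_0(y)|+|v_1(y)|\big)\,g\big(z-(y,0)\big)\ \le\ 2\|g\|_1\|v\|_\infty .
\end{equation}
The {\it spliced configuration} $q^{\omega,v}$ follows the orbit of $\omega$ for $t\le0$ and the orbit of $\omega\oplus v$ for $t\ge1$. Each of its time slices is Lebesgue distributed.

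\begin{Definition}\label{shadow}
The lattice has the {\rm shadowing property} if there is a constant $C_0$ such that, for every kick $v$, there is a Borel map $H_v$ from
\[
X_v:=\big\{\omega\ \big|\ d_w(q^{\omega,v})>C_0\rho_v(z_w)\ \text{ for all walls }w\big\}
\]
to $X$ satisfying the following conditions.
\begin{enumerate}
\item[(i)] At every $z\in\Z^{d+1}$, the orbit of $H_v\omega$ is within $C_0\rho_v(z)$ of $q^{\omega,v}$.
\item[(ii)] For some constant $C_v$ and all Borel sets $B$, one has $\mu(H_v^{-1}B)\le C_v\,\mu(B)$.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{main}
If a lattice has a filter for which the shadowing property holds, then $T$ is a Kolmogorov automorphism. If the lattice is also homogeneous, the space-time shifts have completely positive entropy.
\end{Theorem}

\begin{Remark}
Shadowing alone shows that a kick of size $\ep$ changes a set of zero entropy by $O(\ep)$. This would still allow a set bounded by walls. We improve the bound to $o(\ep)$ by going around each wall with a second kick, applied much earlier. By Lemma \ref{growth}, such a kick moves the orbit away from the wall by more than the shadowing error.
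\end{Remark}

Let $\G$ be the group of time shifts or, in the homogeneous case, the group of space-time shifts. From entropy theory we use the formula
\begin{equation}\label{conze}
h(\alpha)=H(\alpha\,|\,\alpha^-),
\end{equation}
valid for a finite partition $\alpha$ and an action of $\Z^n$, where $\alpha^-$ is generated by the translates of $\alpha$ by the lexicographically negative elements \cite{Co}.

\begin{proof}
Let $\beta$ be a partition into two Borel sets with zero entropy under $\G$, and let $F$ be the indicator of one of them. We have to show that $F$ is constant. The class of such functions is stable under composition with the powers of $T$. It is also stable under the reversal $(q_0,q_1)\mapsto(q_1,q_0)$, which turns the orbit $q_t$ into $q_{1-t}$.

\smallskip
1. We first recover $F$ from the past and from the future, by Pinsker's classical argument. Given $n$, call $\lfloor2^nq(z)\rfloor$ the {\it digit} at $z$, with $q(z)$ taken in $[0,1)$. Let $\alpha$ be the partition according to the digits in the box $[-n,n]^{d+1}$. These partitions generate the Borel sets, so $\delta_n:=H(\beta\,|\,\alpha)\to0$.

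For $m>2n$, order the subgroup $m\G$ lexicographically, with time as the leading coordinate. The partition $\beta$ has zero entropy under this subgroup too, so $H(\beta\,|\,\beta^-)=0$. By \eqref{conze},
\[
H(\alpha\,|\,\alpha^-)\le H(\alpha\vee\beta\,|\,\alpha^-\vee\beta^-)\le H(\alpha\,|\,\alpha^-\vee\beta).
\]
Thus $\alpha$ and $\beta$ are independent given $\alpha^-$, and $H(\beta\,|\,\alpha^-)\le\delta_n$. Consequently there is a function $F^-$ with $\mu\{F\ne F^-\}\le\delta_n$ that depends only on the digits in
\[
\{t\le n-m\}\cup D,\qquad D:=\{|t|\le n,\ |x|\ge m-n\}.
\]
The opposite order gives a function $F^+$ with the same error that depends only on the digits in $\{t\ge m-n\}\cup D$.

\smallskip
2. We show that, for every kick $v$,
\begin{equation}\label{hopf}
F(\omega\oplus v)=F(\omega)\quad\text{for almost every }\omega\in X_v .
\end{equation}
Consider the following two conditions on $\omega\in X_v$: the orbits of $\omega$ and $\omega\oplus v$ have the same digits in $D$; the orbit of $H_v\omega$ and $q^{\omega,v}$ have the same digits in $\{|z|\ge m-n\}$. By Lemma \ref{stability} and Definition \ref{shadow}\,(i), they can fail only if, at some location $|z|\ge m-C$, the orbit of $\omega$ or the configuration $q^{\omega,v}$ is within $Cg(z)$ of a wall or of $2^{-n}\Z$. Here $C$ depends on $n$ and $v$, but not on $m$. Since $g$ is summable, the probability of failure tends to $0$ as $m\to\infty$.

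When both conditions hold, one has
\[
F^-(\omega)=F^-(H_v\omega),\qquad F^+(H_v\omega)=F^+(\omega\oplus v).
\]
Using Definition \ref{shadow}\,(ii) and letting $m\to\infty$, we find that \eqref{hopf} fails on a set of measure at most $(2+2C_v)\delta_n$. Now let $n\to\infty$.

\smallskip
3. Put $\omega\oplus_sv:=T^{-s}(T^s\omega\oplus v)$, and identify the kicks supported in a finite set $\Lambda$ with $\R^{2\Lambda}$. Apply \eqref{hopf} to $F\circ T^{-s}$ and use Fubini's Theorem. It follows that almost every $\omega$ is {\it typical} in this sense: for all $s$, all $\Lambda$ and Lebesgue almost every $v\in\R^{2\Lambda}$,
\begin{equation}\label{typical}
T^s\omega\in X_v\ \Longrightarrow\ F(\omega\oplus_sv)=F(\omega).
\end{equation}

\smallskip
4. Fix a wall $w=(b,t)$, a kick $v$ and $M>0$. In this step and the next one we prove that
\begin{equation}\label{cross}
\mu\big\{\omega\ \big|\ d_w(\omega)\le M\ep,\ F(\omega\oplus\ep v)\ne F(\omega)\big\}=o(\ep).
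\end{equation}
By reversal we may assume that $t\ge1$. Choose $s\le0$ such that
\[
(t-s)\|Pb\|\ge C_1:=16C_0\|g\|_1+9 .
\]
Let $L\ge M$ be a large constant, on which finitely many conditions independent of $\ep$ and $\omega$ will be imposed, and put $E:=E_w(L\ep)$. Take $\omega\notin E$ with $d_w(\omega)\le M\ep$, and set $\omega':=\omega\oplus\ep v$. Then $d_{w'}(\omega)>L\ep g(z_{w'})$ for all $w'\ne w$. The wall $w$ itself is not used in any computation between the times $s$ and $t$. So, for large $L$, Lemma \ref{stability} applies to all the perturbations below.

It gives, first, $d_w(\omega')\le L\ep$ and
\[
\omega'=\omega\oplus_s\ep v',\qquad v'=v'(\omega,\ep)\in Q:=[-R,R]^{2\Lambda},
\]
where $R\ge M$ and the finite set $\Lambda$ do not depend on $\omega,\ep,L$. For $P={\sf Id}$ this follows from the first estimate of the lemma and the finite range. For a sawtooth lattice, $v'$ consists of the values at times $s,s+1$ of the Jacobi field with data $v$, because $P$ commutes with $A$.

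Let $\xi$ be as in Lemma \ref{growth}. If $P={\sf Id}$, then $P\xi_s$ has its support in a fixed finite set; otherwise it does not depend on $\omega$. So we may enlarge $\Lambda$ to get $\|1_\Lambda P\xi_s\|\ge C_1/2$. For $\zeta\in Q$ define
\[
\omega_\zeta:=\omega\oplus_s\ep\zeta=\omega'\oplus_s\ep(\zeta-v').
\]
By Lemma \ref{stability} and \eqref{wronski}, passing from $\omega$ to $\omega_\zeta$ changes $\<b,q_t\>$ by
\[
\ep\,\ell(\zeta)+O(\ep^{1+\gamma}),\qquad\ell(\zeta):=\<P\xi_s,\zeta_1\>-\<P\xi_{s+1},\zeta_0\> .
\]
In particular $d_w(\omega_\zeta)\le L\ep$. Let $Q^*$ be the set of those $\zeta\in Q$ all of whose coordinates have modulus at least $R/2$ and the sign of the corresponding coefficient of $\ell$ (a zero coefficient counts as positive). It occupies the fraction $\pi_0:=4^{-2\#\Lambda}$ of $Q$, and $\ell\ge RC_1/4$ on $Q^*$. For small $\ep$ only one point of $\Sigma_b$ is within reach, hence
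\begin{equation}\label{away}
d_w(\omega_\zeta)\ge(C_1/4-2)R\ep>4C_0\|g\|_1R\ep,\qquad\zeta\in Q^*.
\end{equation}

\smallskip
5. Suppose in addition that $\omega'\notin E$, $\zeta\in Q^*$ and $\omega_\zeta\notin E$. We claim that
\begin{equation}\label{both}
T^s\omega\in X_{\ep\zeta}\quad\text{and}\quad T^s\omega'\in X_{\ep(\zeta-v')} .
\end{equation}
After time $s$, both spliced configurations follow $\omega_\zeta$; up to time $s$ they follow $\omega$ and $\omega'$, respectively. Both kicks have maximum norm at most $2R\ep$. So at the wall $w$ the required distance is provided by \eqref{rho} and \eqref{away}. At any other wall $w'$ the required distance is at most $L\ep g(z_{w'})$, if $L$ is large. The points $\omega,\omega',\omega_\zeta$ all exceed this distance, since they satisfy $d_w\le L\ep$ and are not in $E$. This proves \eqref{both}.

The maps $\omega\mapsto\omega'$ and $\omega\mapsto\omega\oplus_s\ep\zeta$ preserve $\mu$. Discard those $\omega$ for which $\omega\in E$, or $\omega'\in E$, or $\omega\oplus_s\ep\zeta\in E$ for a fraction at least $\pi_0$ of the $\zeta\in Q$. By Markov's inequality and Theorem \ref{double}, the discarded set has measure at most
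\[
(2+\pi_0^{-1})\,\mu(E)=o(\ep).
\]
For the remaining $\omega$ with $d_w(\omega)\le M\ep$, the relations \eqref{both} hold on a set of $\zeta$ of positive measure. If $\omega$ and $\omega'$ are typical, \eqref{typical} gives $F(\omega)=F(\omega_\zeta)=F(\omega')$ for almost every such $\zeta$. This proves \eqref{cross}.

\smallskip
6. Fix a kick $v$ and let $\varphi(\ep):=\mu\{F(\cdot\oplus\ep v)\ne F\}$. By \eqref{hopf}, almost every point of this set lies outside $X_{\ep v}$. So there is a wall $w$ for which $d_w(\omega)$ or $d_w(\omega\oplus\ep v)$ is at most $\ep C_0\rho_v(z_w)$. The contribution of $w$ to $\varphi(\ep)$ is at most $4N\ep C_0\rho_v(z_w)$ by \eqref{onewall}, and it is $o(\ep)$ by \eqref{cross}, applied to $v$ and $-v$. Dominated convergence gives $\varphi(\ep)=o(\ep)$. Since $\varphi(1)\le n\varphi(1/n)$ for all $n$, we obtain
\[
F(\cdot\oplus v)=F\quad\text{almost everywhere, for every kick }v .
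\]
The characters of the compact group $X$ are indexed by pairs $(k_0,k_1)$ of local integer vectors. If the corresponding Fourier coefficient of $F$ is not zero, then $\<Pk_0,v_0\>+\<Pk_1,v_1\>\in\Z$ for every kick. Hence $Pk_0=Pk_1=0$, and $k_0=k_1=0$ by Definition \ref{filter}. Therefore $F$ is constant.
\end{proof}

\section{Completely positive entropy for convex lattices}\label{nonlinear}

On the space $Y:=\T^{\Z^{d+1}}$ of all space-time configurations, define $\E:Y\to Y$ by
\[
\E(q)_t:=-q_{t+1}+2q_t-q_{t-1}+f(q_t).
\]
The orbits are the solutions of $\E(q)=0$. A spliced configuration satisfies
\begin{equation}\label{defect}
\E(q^{\omega,v})=e,\qquad e_0:=-Pv_1,\quad e_1:=Pv_0,\quad e_t:=0\ \text{ for }t\ne0,1,
\end{equation}
and the defect $e$ does not depend on $\omega$. To remove it we invert the derivative of $\E$. The link between a spectral gap for this operator and hyperbolicity is well known for twist maps \cite{AMB}.

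\begin{Theorem}\label{pinned}
Suppose that $A\ge\kappa$ for some $\kappa>0$. Then $T$ is a Kolmogorov automorphism. If the lattice is homogeneous, the space-time shifts have completely positive entropy.
\end{Theorem}

\begin{proof}
We verify the shadowing property for the filter $P={\sf Id}$. Fix a kick $v$, and regard $e$ as a local real vector on $\Z^{d+1}$.

\smallskip
1. Let $Y^\circ$ be the set of $q\in Y$ with $d_w(q)>0$ for all $w$. For $q\in Y^\circ$ and a wall $(b,t)$, set
\[
\psi_{b,t}(s):=\phi_b(\<b,q_t\>+s)-\phi_b(\<b,q_t\>)
\]
on the largest interval around $0$ on which the argument avoids $\Sigma_b$. Extend $\psi_{b,t}$ continuously to $\R$ with slope $a_b$. For $u\in\ell^2(\Z^{d+1})$ put
\[
\mathcal N_q(u)_t:=-u_{t+1}+2u_t-u_{t-1}+\sum_b\psi_{b,t}(\<b,u_t\>)\,b .
\]
The difference quotients of $\psi_{b,t}$ lie in $[a_b,N]$. Therefore $\mathcal N_q(u)-\mathcal N_q(u')=\L(u-u')$, where $\L$ depends on $q,u,u'$, is symmetric, has range $r$, and satisfies $\kappa\le\L\le\kappa'$ for a constant $\kappa'>\kappa$.

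Let $V\subset\Z^{d+1}$ contain the support of $e$. Then $u\mapsto u-\big(1_V\mathcal N_q(u)+e\big)/\kappa'$ is a contraction of $\ell^2(V)$ with constant $\theta:=1-\kappa/\kappa'$. So there is a unique $u^V=u^V(q)\in\ell^2(V)$ with
\begin{equation}\label{fixed}
1_V\mathcal N_q(u^V)=-e .
\end{equation}
Since $\mathcal N_q(0)=0$, this equation has the form $1_V\L u^V=-e$, and the Neumann series yields
\begin{equation}\label{decay}
|u^V(z)|\le\kappa^{-1}\sum_{z'}\theta^{|z-z'|/r}\,|e(z')| .
\end{equation}
Write $u$ for the solution with $V=\Z^{d+1}$. Each Picard iterate starting from $0$ is local, continuous in $q\in Y^\circ$, and independent of $V$ once $V$ contains a large enough box. Hence $u$ is continuous on $Y^\circ$, and $u^{V_n}\to u$ uniformly on $Y^\circ$, where $V_n:=[-n,n]^{d+1}$.

\smallskip
2. By \eqref{decay} we can choose $C_0$, independent of $v$, $q$ and $V$, such that
\[
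|u^V(z)|\le C_0\rho_v(z),\qquad|\<b,u^V_t\>|\le C_0\rho_v(x_b,t).
\]
Let $Y_v:=\{q\mid d_w(q)>C_0\rho_v(z_w)\text{ for all }w\}$. For $q\in Y_v$ the segment from $q$ to $q+u^V$ meets no wall, so
\begin{equation}\label{conjugate}
\E(q+u^V)=\E(q)-e\quad\text{on }V .
\end{equation}
If $\omega\in X_v$, then $q^{\omega,v}\in Y_v$, and by \eqref{defect} the configuration $q^{\omega,v}+u(q^{\omega,v})$ is an orbit. We let $H_v\omega$ be its data at times $0,1$. Condition (i) of Definition \ref{shadow} holds, and it remains to prove (ii).

\smallskip
3. Let $V$ be finite and freeze the coordinates outside $V$. The corresponding section of $Y_v$ is open in $\T^V$. On it, the map $\Psi:q\mapsto q+u^V(q)$ is $C^1$ by the Implicit Function Theorem. It is injective, because $-u^V(q)$ is the unique solution $u'\in\ell^2(V)$ of $1_V\mathcal N_{\Psi(q)}(u')=e$. Differentiating \eqref{conjugate}, we find that its Jacobian is
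\[
\det\L_V(q)\big/\det\L_V\big(\Psi(q)\big),
\]
where $\L_V(q)\ge\kappa$ is the derivative of $\E|_V$ with respect to $q|_V$. On matrices bounded below by $\kappa$, the function $\log\det$ is $\kappa^{-1}$-Lipschitz for the trace norm. So the logarithm of the Jacobian has modulus at most
\[
2N\kappa^{-1}\sum_{b,t}|\<b,u^V_t\>|^\gamma\le\log C_v ,
\]
and by \eqref{decay} the constant $C_v$ can be taken independent of $q$ and $V$.

\smallskip
4. The map $q\mapsto(q_0,q_1,\E(q))$ is a bijection from $Y$ to $X\times Y$. It preserves the Lebesgue measure, as one sees by solving for the time slices successively. Let $\nu^n_e$ be the Lebesgue measure on $Y$ conditioned on the event
\[
\dist\big(\E(q)(z),e(z)\big)\le1/n\quad\text{for all }z\in V_n .
\]
The measure of this event does not depend on $e$. By \eqref{conjugate}, step 3 and a change of variables, every continuous $\Phi\ge0$ on $Y$ satisfies, for large $n$,
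\begin{equation}\label{finite}
\int_{Y_v}\Phi\big(q+u^{V_n}(q)\big)\,d\nu^n_e(q)\le C_v\int\Phi\,d\nu^n_0 .
\end{equation}

\smallskip
5. A sample $q^n$ of $\nu_e^n$ is obtained by solving $\E(q^n)=e+\sigma^n$, with data at times $0,1$ of law $\mu$ and an independent noise $\sigma^n$ of size at most $1/n$ on $V_n$. Let $q$ solve $\E(q)=e$ with the same data, and call its law $\nu_e$. This is also the law of $q^{\omega,v}$. All the time slices of $q^n$ and $q$ are Lebesgue distributed, so these configurations are almost surely in $Y^\circ$. It follows that $q^n\to q$ coordinatewise, and by step 1 that $u^{V_n}(q^n)\to u(q)$, almost surely. Moreover,
\[
{\rm Prob}\{q\in Y_v,\ q^n\notin Y_v\}\le\sum_w{\rm Prob}\big\{d_w(q^n)\le C_0\rho_v(z_w)<d_w(q)\big\}\longrightarrow0,
\]
since each term tends to zero and is at most $2NC_0\rho_v(z_w)$. In the same way $\nu_0^n\to\nu_0$ weakly. Passing to the limit in \eqref{finite}, we get
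\[
\int_{Y_v}\Phi\big(q+u(q)\big)\,d\nu_e(q)\le C_v\int\Phi\,d\nu_0 .
\]
Applied to functions of $(q_0,q_1)$, this is condition (ii). Theorem \ref{main} finishes the proof.
\end{proof}

\begin{Example}
The hypothesis holds if $\phi_b'\ge\kappa$ for the on-site bonds and $\phi_b'\ge0$ for the other ones. No relation between $\kappa$ and the size of the pair forces is needed. It also holds for the on-site force $K\saw$ together with the nearest neighbour force $\frac J{2\pi}\sin2\pi s$, whenever $K>4d|J|$.
\end{Example}

\section{Completely positive entropy for sawtooth lattices}\label{linearcase}

For a sawtooth lattice the derivative of $\E$ is a constant operator, and we no longer need it to be invertible: the filter removes the modes on which it degenerates. For algebraic actions, a related cancellation is used to construct summable homoclinic points \cite{SV}.

\begin{Theorem}\label{partial}
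Consider a sawtooth lattice, and suppose that the spectral subspace of $A$ for the interval $[-4,0]$ contains no non-zero local integer vector. Then $T$ is a Kolmogorov automorphism. If the lattice is homogeneous, the space-time shifts have completely positive entropy.
\end{Theorem}

\begin{proof}
Choose a real $\chi\in C^\infty(\R)$ whose zero set is exactly $[-4,0]$, and put $P:=\chi(A)$. By assumption, $Pk\ne0$ for every non-zero local integer vector $k$. Define
\[
\Gamma(\lambda,\tau):=\frac{\chi(\lambda)}{\lambda+2-2\cos\tau}\quad\text{for }\lambda\notin[-4,0],
\]
and $\Gamma:=0$ otherwise. The denominator has modulus at least $\dist(\lambda,[-4,0])$, and $\chi$ vanishes to infinite order at $-4$ and $0$. So $\Gamma$ is smooth. With $c:=\|A\|>0$, we can therefore expand
\[
\Gamma(c\cos\vartheta,\tau)=\sum_{j\ge0}\sum_{t\in\Z}\widehat\Gamma_{j,t}\cos(j\vartheta)\,e^{it\tau},
\]
with real coefficients that decay faster than any power of $j+|t|$. Set
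\[
\Gamma_t:=\sum_{j\ge0}\widehat\Gamma_{j,t}\,{\sf T}_j(A/c),
\]
where ${\sf T}_j$ is the Chebyshev polynomial of the first kind. The operator ${\sf T}_j(A/c)$ has norm at most $1$ and range $jr$. Hence
\begin{equation}\label{green}
|\Gamma_t(x,y)|\le Cg(x-y,t).
\end{equation}
The same expansion of $\chi$ gives $|P(x,y)|\le Cg(x-y,0)$, so $P$ is a filter. Comparing the coefficients of $e^{it\tau}$ in $(A+2-2\cos\tau)\Gamma(A,\tau)=P$, we obtain
\[
-\Gamma_{t+1}+(2+A)\Gamma_t-\Gamma_{t-1}=\delta_{t,0}\,P .
\]

For a kick $v$, put $u_t:=\Gamma_tv_1-\Gamma_{t-1}v_0$. Then $-u_{t+1}+(2+A)u_t-u_{t-1}=-e_t$, with $e$ as in \eqref{defect}. By \eqref{green} there is $C_0$, independent of $v$, with $|u(z)|\le C_0\rho_v(z)$ and $|\<b,u_t\>|\le C_0\rho_v(x_b,t)$. For $\omega\in X_v$ no wall lies between $q^{\omega,v}$ and $q^{\omega,v}+u$. So the latter is an orbit, namely that of
\[
H_v\omega:=\omega+(u_0,\ Pv_1+u_1).
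\]
This map is the restriction of a translation of $X$. The shadowing property thus holds with $C_v=1$, and Theorem \ref{main} applies.
\end{proof}

In the homogeneous case $A$ is a Fourier multiplier. Its symbol $\widehat A$ is a real trigonometric polynomial, and the mode with wave number $\vartheta$ is exponentially unstable for \eqref{jacobi} exactly when $\widehat A(\vartheta)\notin[-4,0]$.

\begin{Corollary}\label{alternative}
For a homogeneous sawtooth lattice the following alternative holds.
\begin{enumerate}
\item[(i)] If $\widehat A(\vartheta)\notin[-4,0]$ for some $\vartheta$, then the space-time shifts have completely positive entropy and $T$ is a Kolmogorov automorphism.
\item[(ii)] Otherwise the space-time shifts have zero entropy.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) The Fourier transform of a non-zero local vector is a non-zero trigonometric polynomial. It cannot vanish on the non-empty open set $\{\widehat A\notin[-4,0]\}$, so Theorem \ref{partial} applies.

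\smallskip
(ii) Now $\|1+A/2\|\le1$. The solution of \eqref{jacobi} is given by Chebyshev polynomials of the second kind in $1+A/2$, so that
\[
\|\eta_t\|\le t\big(\|\eta_0\|+\|\eta_1\|\big),\qquad t\ge1 .
\]
Fix $k$ and consider the digits $\lfloor2^kq(z)\rfloor$, $z\in[0,n]^{d+1}$. They depend only on the data in a cube with $O(n^d)$ sites. Round these data to multiples of $n^{-2d-3}$. Up to time $n$, this affects only $O(n^{d+1})$ sites and walls. As long as no wall is crossed, it moves the orbit by at most $Cn^{1+d/2}n^{-2d-3}\le Cn^{-d-2}$. By \eqref{onewall} and its analogue for $2^{-k}\Z$, the digits are unchanged with probability $1-O(1/n)$.

The rounded data take $\exp\big(O(n^d\log n)\big)$ values. By Fano's inequality, the joint entropy of the digits is therefore $O(n^d\log n)=o(n^{d+1})$. So every digit partition has zero entropy under the space-time shifts. The factors that they generate increase to the whole system as $k\to\infty$, which proves the assertion.
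\end{proof}

\begin{Example}
For the force \eqref{sawtooth} one has
\[
\widehat A(\vartheta)=K+2J\sum_{i=1}^d(1-\cos\vartheta_i),
\]
whose range is the interval with endpoints $K$ and $K+4dJ$. This gives the criterion \eqref{region}. For integer $K$ and $J$ it agrees with the one deduced from \cite{LSW}. For $K=0$ it reads $J>0$ or $J<-1/d$. In that case every finite periodic lattice conserves the total momentum $\sum_x\big(q_1(x)-q_0(x)\big)$ and so is not ergodic, whereas the infinite lattice is a Kolmogorov system.
\end{Example}

\begin{Example}
Consider a sawtooth lattice with arbitrary bounded slopes $a_b\ge0$, and suppose that the pair bonds with $a_b>0$ connect $\Z^d$. Then $A\ge0$, and its spectral subspace for $[-4,0]$ is its kernel. A vector in this kernel is constant, hence zero. So $T$ is a Kolmogorov automorphism for every such choice of the disorder, even without on-site forces.
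\end{Example}

\begin{thebibliography}{99}

\bibitem{AMB} S. Aubry, R. S. MacKay and C. Baesens, \emph{Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models}, Physica D \textbf{56} (1992), 123--134.

\bibitem{BK} J. Bricmont and A. Kupiainen, \emph{High temperature expansions and dynamical systems}, Comm. Math. Phys. \textbf{178} (1996), 703--732.

\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai, \emph{Spacetime chaos in coupled map lattices}, Nonlinearity \textbf{1} (1988), 491--516.

\bibitem{Ch} N. I. Chernov, \emph{Ergodic and statistical properties of piecewise linear hyperbolic automorphisms of the 2-torus}, J. Stat. Phys. \textbf{69} (1992), 111--134.

\bibitem{Co} J.-P. Conze, \emph{Entropie d'un groupe ab\'elien de transformations}, Z. Wahrsch. Verw. Gebiete \textbf{25} (1972), 11--30.

\bibitem{FG} I. Fouxon and B. Gutkin, \emph{Local correlations in coupled cat maps with space-time duality}, J. Phys. A \textbf{55} (2022).

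\bibitem{GH} B. Gutkin, L. Han, R. Jafari, A. K. Saremi and P. Cvitanovi\'c, \emph{Linear encoding of the spatiotemporal cat}, Nonlinearity \textbf{34} (2021); arXiv:1912.02940.

\bibitem{GO} B. Gutkin and V. Osipov, \emph{Classical foundations of many-particle quantum chaos}, Nonlinearity \textbf{29} (2016), 325--356.

\bibitem{Ho} E. Hopf, \emph{Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig \textbf{91} (1939), 261--304.

\bibitem{JP} M. Jiang and Ya. B. Pesin, \emph{Equilibrium measures for coupled map lattices: existence, uniqueness and finite-dimensional approximations}, Comm. Math. Phys. \textbf{193} (1998), 675--711.

\bibitem{Ka} B. Kami\'nski, \emph{The theory of invariant partitions for $\Z^d$-actions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{29} (1981), 349--362.

\bibitem{KL1} G. Keller and C. Liverani, \emph{Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension}, Comm. Math. Phys. \textbf{262} (2006), 33--50.

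\bibitem{KL2} G. Keller and C. Liverani, \emph{Map lattices coupled by collisions}, Comm. Math. Phys. \textbf{291} (2009), 591--597; arXiv:0811.3543.

\bibitem{LSW} D. Lind, K. Schmidt and T. Ward, \emph{Mahler measure and entropy for commuting automorphisms of compact groups}, Invent. Math. \textbf{101} (1990), 593--629.

\bibitem{LW} C. Liverani and M. P. Wojtkowski, \emph{Ergodicity in Hamiltonian systems}, Dynamics Reported \textbf{4} (1995), 130--202.

\bibitem{PV} I. Percival and F. Vivaldi, \emph{A linear code for the sawtooth and cat maps}, Physica D \textbf{27} (1987), 373--386.

\bibitem{PS} Ya. B. Pesin and Ya. G. Sinai, \emph{Space-time chaos in chains of weakly interacting hyperbolic mappings}, Adv. Soviet Math. \textbf{3} (1991), 165--198.

\bibitem{RS} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.

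\bibitem{SV} K. Schmidt and E. Verbitskiy, \emph{Abelian sandpiles and the harmonic model}, Comm. Math. Phys. \textbf{292} (2009), 721--759.

\bibitem{SC} Ya. G. Sinai and N. I. Chernov, \emph{Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls}, Russian Math. Surveys \textbf{42} (1987), 181--207.

\bibitem{Va} S. Vaienti, \emph{Ergodic properties of the discontinuous sawtooth map}, J. Stat. Phys. \textbf{67} (1992), 251--269.

\bibitem{Za} M. P. Zaletel, M. Lukin, C. Monroe, C. Nayak, F. Wilczek and N. Y. Yao, \emph{Colloquium: Quantum and classical discrete time crystals}, Rev. Mod. Phys. \textbf{95} (2023), 031001; arXiv:2305.08904.

\end{thebibliography}

\end{document}
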